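# Avoshifts are nondeterministic spacetimes: a proof from one irrational hyperplane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo showed that, after a change of basis and a convex block coding, every avoshift on $\mathbb Z^d$ is the two-sided spacetime of a nondeterministic cellular automaton on a $(d-1)$-dimensional avoshift. We give a short, self-contained proof with no induction on dimension. The automata come from applying the avo property to the two sides of one irrational hyperplane. We also settle a side assertion of the original statement, that the recoded subshift can be chosen avo for all convex sets. It is true for $d=2$ and false for every $d\ge3$.

## 1. Definitions and results

Let $X\subset A^{\mathbb Z^d}$ be a nonempty subshift over a finite alphabet. A pattern on a finite or infinite subset of $\mathbb Z^d$ is *valid* if it extends to a point of $X$. By compactness, a pattern is valid if all its finite subpatterns are.

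A set $S\subset\mathbb Z^d$ is *convex* if $S=\operatorname{conv}(S)\cap\mathbb Z^d$. We call $D$ a *corner* if $0\notin D$ and both $D$ and $D\cup\{0\}$ are convex. For $x\in X$ put
$$F(x|D)=\{x'_0: x'\in X,\ x'|D=x|D\}.$$
A set $C\subset D$ *determines* $D$ if $F(x|C)=F(x|D)$ for all $x\in X$. Then $C'$ determines $D'$ whenever $C\subset C'\subset D'\subset D$. We use the definition in the following form.

> $(*)$ Suppose $C$ determines $D$ and $v+C\subset S\subset v+D$. A pattern that is valid on $S$ and valid on $v+(C\cup\{0\})$ is valid on $S\cup\{v\}$.

The subshift is *avo for $D$* if some finite set determines $D$. It is an *avoshift* if it is avo for every corner. The paper [4], which introduced avoshifts, mainly uses a smaller family of corners, the *inductive intervals*
$$\textstyle\bigcup_{i=1}^d\ \mathbb Z^{i-1}\times I_i\times\{0\}^{d-i},\qquad I_1,\dots,I_d\text{ corners in }\mathbb Z.$$

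For finite nonempty $N$, the *blocking* $X^{[N]}$ is the subshift over the alphabet $X|N$ obtained by writing the block $x|(v+N)$ at each site $v$.

Call $v_d$ the *height* of $v$. The sites of one height form a *row*. The *trace* $T\subset\Sigma^{\mathbb Z^{d-1}}$ of a subshift $Z\subset\Sigma^{\mathbb Z^d}$ is the set of contents of its rows.

A *local rule* is a map $\Phi$ from $\Sigma^W$, with $W\subset\mathbb Z^{d-1}$ finite, to the nonempty subsets of $\Sigma$. We call $t'$ a *successor* of $t$ if $t'_u\in\Phi(t|(u+W))$ for every $u$. The rule is a *nondeterministic cellular automaton on $T$* if all successors of points of $T$ lie in $T$. Its *spacetime* consists of the configurations in which each row lies in $T$ and is a successor of the row below. We call $Z$ a *two-sided spacetime* if both $Z$ and its reflection in the last coordinate are spacetimes of such automata on $T$.

**Theorem A** (Salo [5, Theorem 1]). *Let $X\subset A^{\mathbb Z^d}$ be an avoshift, $d\ge2$. After a change of basis of $\mathbb Z^d$, there is a finite convex $N$ such that $Z=X^{[N]}$ has these properties:*

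*(a) $Z$ is a two-sided spacetime;*

*(b) its trace, on which the automata act, is an avoshift;*

*(c) $Z$ is avo for all inductive intervals.*

The statement in [5] differs in one respect. In place of (c), it calls $Z$ an avoshift, meaning for all corners. The argument for this [5, Lemmas 16 and 20] assumes that a sum of convex subsets of $\mathbb Z^d$ is convex. That can fail: $\{0,(1,1)\}+\{0,(1,-1)\}$ omits $(1,0)$. See [2] for this phenomenon. The stronger assertion is in fact false in general, and we prove it in the one dimension where it holds.

**Theorem B.** *For every $d\ge3$ there is an avoshift such that no blocking of it, in any basis, is both an avoshift and a spacetime. For $d=2$, the subshift $Z$ in Theorem A can always be chosen to be an avoshift.*

### Previous work and what is new

The only earlier proof of Theorem A that I know is that of [5]. It develops a calculus of construction "manuals", with blueprints, traces and a commutation property called permissivity. It then runs two inductions on dimension, one to build slanted half-spaces and one to extend them in parallel [5, Sections 3–5].

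**Section 2 below is the entire new proof.** An irrational linear form orders $\mathbb Z^d$ so that a finite set has only finitely many ancestors, under the extension rule, above any given level. Independence of the choices along a row then follows from finitely many applications of $(*)$ with a single rule.

The remaining sections are not needed for Theorem A. Section 3 recovers the variants of the theorem given in [5]. Section 4 and the appendix prove Theorem B, which is new.

Extending patterns one cell at a time by $(*)$ comes from [4], which credits an argument of Kitchens [3]. Tilting a half-space around a finite coding set is familiar from Boyle and Lind's work on expansive directions [1]. It also resembles replacing a term order by an integer weight in Gröbner basis theory.

## 2. Proof of Theorem A

Choose a linear form $\alpha$ on $\mathbb R^d$ with rationally independent coefficients, and let
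$$H=\{v\in\mathbb Z^d:\alpha(v)<0\}.$$
Since $\alpha$ is injective on $\mathbb Z^d$, we have $H\cup\{0\}=\{v:\alpha(v)\le0\}$. So $H$ and $-H$ are corners. Choose a finite $C\subset H$ so large that $C$ determines $H$ and $-C$ determines $-H$.

Say that a pattern *obeys the rule at $v$* if it is valid on $v+(C\cup\{0\})$.

**Lemma 1.** *Let $G\subset\mathbb Z^d$ satisfy $G+C\subset G$. Suppose $y\in A^G$ obeys the rule at every site of $G$, and differs from some $x\in X$ at only finitely many sites. Then $y$ is valid.*

*Proof.* Let $E\subset G$ be finite, and let $S\subset G$ be the smallest set with $E\subset S$ and $S+C\subset S$. Choose $t$ so that $y=x$ on $S\cap\{\alpha<t\}$. Then $y$ is valid on that set.

Adding an element of $C$ lowers $\alpha$ by at least a fixed positive amount. So only finitely many sites of $S$ have $\alpha\ge t$. Add them one at a time, in increasing order of $\alpha$. When $v$ is added, the set of sites already present contains $v+C$ and lies in $v+H$, so $(*)$ preserves validity. Thus $y$ is valid on $S$, and hence on $E$. ∎

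The linear forms that are negative on $C$ make up an open cone containing $\alpha$. This cone contains a primitive integer form $w$. Change basis so that $w(v)=v_d$, and choose $k\ge1$ so that all heights in $C$ lie in $[-k,-1]$.

**Lemma 2.** *Take a valid pattern on at least $k$ consecutive rows. An extension $y$ of it to the next row up is valid if and only if it obeys the rule at every site of the new row.*

*Proof.* Necessity is clear. For sufficiency, let the new row have height $0$, and let $x\in X$ extend the old pattern. Put $G=\{v:v_d\le0\}$. For a finite subset $E$ of row $0$, let $y^E\in A^G$ equal $y$ on $E$ and $x$ elsewhere.

For $v\in G$, the set $v+C$ lies below row $0$, where nothing was changed. Hence $y^E$ obeys the rule throughout $G$, and is valid by Lemma 1. Every finite subpattern of $y$ is a subpattern of some $y^E$. ∎

Using $-\alpha$ and $-C$ gives the same lemma for the next row down, in the same basis.

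**Lemma 3.** *Let $N$ be finite, with a single highest site and a single lowest site. Suppose its heights form an interval of $m\ge k$ integers. Then $Z=X^{[N]}$ is a two-sided spacetime.*

*Proof.* Translate $N$ so that its highest site is $0$. Row $i$ of the blocking of $x$ records exactly the rows $i-m+1,\dots,i$ of $x$. The block at a site $v$ of row $i+1$ consists of symbols from those rows and one new symbol, $x_v$.

Let the local rule copy the old symbols and choose any $x_v$ that obeys the rule at $v$. It needs only finitely many nearby blocks of row $i$. If these blocks form a pattern occurring in the trace $T$, at least one choice exists. On other patterns, define the local rule arbitrarily.

By Lemma 2, the successors of $t\in T$ are exactly the rows that follow $t$ in points of $Z$. So we have an automaton on $T$ whose spacetime contains $Z$.

Conversely, in a point of the spacetime, each row encodes a valid pattern on $m$ rows, and consecutive patterns agree on their overlap. The point is therefore the blocking of a configuration $y$ that obeys the rule everywhere and is valid on any $m$ consecutive rows. Repeated use of Lemma 2 shows that $y$ is valid on every finite interval of rows. Hence $y\in X$.

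The downward direction is symmetric. ∎

Take the column $N=\{0\}^{d-1}\times[0,k)$. It is convex, and Lemma 3 gives **(a)**.

For **(b)**, let $D\subset\mathbb Z^{d-1}$ be a corner, and put
$$D_j=(D\times[0,k))\cup(\{0\}\times[0,j)),\qquad 0\le j\le k.$$
These sets are convex. Indeed, a lattice point of $\operatorname{conv}D_j$ has height in $[0,k)$ and projects into $D\cup\{0\}$. If it projects to $0$, it is a convex combination of points over $0$, because $0\notin\operatorname{conv}D$.

Thus for $j<k$ the set $D_j-(0,j)$ is a corner, determined by some finite set $C_j-(0,j)$. Choose a finite $C'\subset D$ such that $(C'\cup\{0\})\times[0,k)$ contains every $C_j$. If a pattern is valid on this product and on $D_0$, then $(*)$ makes it valid on $D_1,\dots,D_k$ in turn. This says that $C'$ determines $D$ in the trace.

For **(c)**, let $J$ be an inductive interval. If $J$ lies in row $0$, use (b). Otherwise, by symmetry, $J$ contains row $-1$ and has no site above row $0$. By (a), the symbols possible at $0$ are then exactly those offered by the automaton, which reads a fixed finite part of row $-1$.

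This proves Theorem A. ∎

## 3. Variants

### The inductive and uniform versions

A two-sided spacetime is *inductive* if $d=1$, in which case it is a vertex shift, or if its trace is an inductive two-sided spacetime. It is *uniform* if each local rule involved offers a constant number of choices.

A *unishift* is a subshift in which, for each corner $D$, the number $|F(x|D)|$ is independent of $x$. Every unishift is an avoshift [4]. Salo deduces his results on periodic points and full shift factors from the following form of the theorem (compare [5, Theorem 7]).

**Proposition 4.** *Let $X$ be an avoshift, $d\ge1$, and let $E\subset\mathbb Z^d$ be finite. There are a basis and a finite convex $N\supset E$ for which $X^{[N]}$ is an inductive two-sided spacetime. If $X$ is a unishift, it can be taken uniform.*

*Proof.* Lemmas 1–3 also hold for $d=1$, where any long interval works as $N$.

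For $d\ge2$, take the basis of Section 2 and an interval $I=[-m,m]$, with $m\ge k$, containing the heights of $E$. The trace $T$ of the blocking by $\{0\}\times I$ is an avoshift, by the proof of (b). By induction, choose a basis of $\mathbb Z^{d-1}$ and a finite convex $N'$ for which $T^{[N']}$ is an inductive two-sided spacetime, with $N'$ containing $0$ and the projections of $E$, $C$ and $-C$. Put
$$N=(N'\times I)\cup\{(0,m+1),(0,-m-1)\}.$$
This set is convex, and $X^{[N]}$ is a two-sided spacetime by Lemma 3.

Apply Lemma 2 upward and then downward. It shows that a row of $X^{[N]}$ is a point of $T^{[N']}$ with two extra symbols at each site. These are chosen independently, from nonempty sets that depend only on the block at that site. So the trace of $X^{[N]}$ is the full preimage of $T^{[N']}$ under a surjection $\pi$ of alphabets. It is an inductive two-sided spacetime: replace each local rule $\Phi$ by $\pi^{-1}\Phi\pi$.

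If $X$ is a unishift, then $F(x|C)=F(x|H)$ has constant size, and likewise for $-C$. So the rules of Lemma 3 can be taken uniform, and the fibres of $\pi$ have equal size. Also $T$ is a unishift, since its extension counts are products of those for the steps from $D_j$ to $D_{j+1}$. Uniformity follows by the same induction. ∎

### Assuming only inductive intervals

In [5, Lemma 27], conclusion (a) is obtained assuming only that $X$ is avo for inductive intervals. For this we need only replace Lemma 1. Let $L$ be the set of vectors whose last nonzero coordinate is negative, and let $B_r=\{-r,\dots,r\}^d$.

**Lemma 5.** *If $X$ is avo for inductive intervals, then for all large $r$ the statement of Lemma 1 holds with $C=L\cap B_r$.*

*Proof.* For $a\in\{0,1,2,\dots\}^d$, let $J(a)$ be the inductive interval with $I_i=[-a_i,-1]$. As in [4], for large $r$ the set $J(a)\cap B_r$ determines $J(a)$ for all $a$. Otherwise, choose a failing $a$ for each $r$ and pass to a coordinatewise nondecreasing subsequence. The union of these sets $J(a)$ is an inductive interval. Its finite determining set eventually lies in $J(a)\cap B_r$, a contradiction.

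Put $\ell_j(v)=v_j-\sum_{i>j}(r+1)^{i-j}v_i$. If the last nonzero coordinate of $u\in L$ is $u_i$, then $\ell_i(u)=u_i$, and $\ell_j(u)=0$ for $j>i$. If also $u\in B_r$, then $\ell_j(u)>0$ for $j<i$.

It suffices to prove validity on each set
$$S=\{v\in G:\ell_j(v)\ge-n\text{ for all }j\}.$$
Let $v'$ precede $v$ if $v'-v\in L$. This well-orders $S$, because each coordinate is bounded below once the later ones are fixed. For $v\in S$ put $a_j=\ell_j(v)+n$. By the preceding paragraph, the predecessors of $v$ in $S$ form a set between $v+(J(a)\cap B_r)$ and $v+J(a)$. Now apply $(*)$ along the well-order, using compactness at limit stages. ∎

Apply this lemma to $X$ and to its image under $v\mapsto-v$. Lemmas 2 and 3 then follow unchanged, for every primitive $w$ that is negative on $C$.

## 4. Proof of Theorem B for $d\ge3$

With indices modulo $d$, let $V_i=\{e_i,\ e_{i+1},\ -2e_{i+1}\}$. Define $Y_i\subset\{0,1\}^{\mathbb Z^d}$ by forbidding a $1$ at $v$ together with $0$ on all of $v+V_i$. Let $X=Y_1\times\dots\times Y_d$.

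**$X$ is an avoshift.** Take a pattern on a convex set $S$ that contains no forbidden pattern. Fill the complement of $S$ with $1$s in every layer. The result lies in $X$: since $0\in\operatorname{conv}V_i$, a site $v\notin S$ cannot have $v+V_i\subset S$. So validity on convex sets is just the absence of forbidden patterns, and $D\cap B_3$ determines every corner $D$.

**$X$ is not a spacetime in any basis.** Let $w$ be the height function of the basis, and choose $i$ with $w(e_{i+1})\ne0$. The forbidden pattern of $Y_i$ does not fit in two adjacent rows. Consider the configuration with a single $1$, placed in layer $i$. It is valid on every pair of adjacent rows, but is not in $X$. This cannot happen in a spacetime.

**$X^{[N]}$ is not an avoshift if $|N|\ge2$.** This claim does not depend on the basis. By cyclic symmetry, assume that $v_3$ is not constant on $N$. Translate $N$ so that $0\in N$, $v_3\le0$ on $N$, and $v_2\le0$ on $N\cap\{v_3=0\}$.

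Let $-g$ be the largest negative value of $v_3$ on $N$, and let $m$ be the least value of $v_2$ on $N\cap\{v_3=-g\}$. Put
$$D=\{v_3=0,\ v_2<0\}\ \cup\ \{0<v_3<g\}\ \cup\ \{v_3=g,\ v_2>-m\}.$$
Both $D$ and $D\cup\{0\}$ consist of the lattice points of an open slab together with a convex set in each boundary hyperplane. So $D$ is a corner. By the choice of $g$ and $m$,
$$(D+N)\cap\{v_3=0\}=\{v_3=0,\ v_2\ne0\}.$$

For $n\ge1$, let $x^n\in X$ be zero except for $1$s in the first layer at $-ne_1-e_2$ and at all $je_1$ with $j\ge-n$. On $D+N$, it differs from the zero configuration only at $-ne_1-e_2$.

In any point of $X$ that agrees with $x^n$ on $D+N$, this single $1$ forces a $1$ at $-ne_1$. That forces a $1$ at $(-n+1)e_1$, and so on up to the origin.

Thus the zero block is possible at $0$ given the zero pattern on $D$, but not given the blocking of $x^n$ on $D$. For large $n$, these two patterns agree on any prescribed finite subset of $D$. So no finite set determines $D$ in $X^{[N]}$. ∎

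## Appendix. Proof of Theorem B for $d=2$

Let $X\subset A^{\mathbb Z^2}$ be an avoshift. We block by a polygon with edges in all short directions. Let $P_n=\sum_{u\in B_n}[0,u]$, a Minkowski sum of real segments. Call a corner *$n$-flat* if it contains all interior lattice points of some real translate of $P_n$ that contains $0$.

**Lemma 6.** *For some $R\ge1$, every $R$-flat corner $D$ is determined by $D\cap B_R$.*

*Proof.* Otherwise, for each $n$ take a counterexample $D_n$, with associated translate $\Pi_n$ of $P_n$. Since $0\in\partial\Pi_n$, there is a unit linear form $\alpha_n$ that is nonpositive on $\Pi_n$.

If $u\in B_n$ and $\alpha_n(u)<0$, then $u\in\Pi_n$. Indeed, $0$ maximizes $\alpha_n$ on $\Pi_n$, so its component in the summand $[0,u]$ is $0$, and we may replace that component by $u$.

Pass to a subsequence with $\alpha_n\to\alpha$ and $D_n\to D$ pointwise. Then $D$ is a corner. If $u$ is a lattice point with $\alpha(u)<0$, then for a fixed large $j$ the four points $ju\pm e_1$, $ju\pm e_2$ eventually lie in $\Pi_n$. So $u$ is eventually interior to $\Pi_n$. Hence $D\supset\{\alpha<0\}$.

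A corner cannot contain opposite vectors. So either $\alpha$ is injective on $\mathbb Z^2$ and $D=\{\alpha<0\}$, or in a suitable basis
$$D=\{v_2<0\}\cup([-m,-1]\times\{0\}),\qquad 0\le m\le\infty.$$
In each case we show that one finite set determines $D_n$ for all large $n$, which is a contradiction.

Suppose $m$ is finite. For large $n$, convexity of $D_n\cup\{0\}$ confines row $0$ of $D_n$ to $[-m,-1]$, while row $-1$ contains a segment of length $2m+4$. A point of $D_n$ above row $0$ would then force more than $m$ points in row $0$. Thus $D_n\subset D$, and a finite set determining $D$ eventually determines $D_n$.

In the other cases, Lemma 1 or Lemma 5 applies with some finite $C\subset D$. Eventually $C\subset D_n$. Let $G$ be the additive monoid generated by $D_n$. Since $0\notin\operatorname{conv}D_n$, we have $G+C\subset G\setminus\{0\}$. For $x\in X$, replacing $x_0$ by any symbol of $F(x|C)$ therefore gives a pattern on $G$ that obeys the rule everywhere. This pattern is valid, so $C$ determines $D_n$. ∎

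Choose the form $w$ of Section 2 so that it also vanishes on no nonzero vector of $B_{2R}$. Take a lattice vector $e$ with $w(e)=1$, and put
$$P=P_{2R}+[-he,he],\qquad N=P\cap\mathbb Z^2.$$
For a large integer $h$, the set $N$ satisfies the hypotheses of Lemma 3, with height $w$. So $X^{[N]}$ is a two-sided spacetime. It remains to prove that it is an avoshift, which also implies (b) and (c).

Fix a corner $D$, and put $E=D\cup\{0\}$, $\Delta=\operatorname{conv}E$ and $K=(\Delta+P)\cap\mathbb Z^2$.

**Lemma 7.** *A pattern on $K$ is valid if it is valid on $N$ and on every window $K\cap(v+B_R)$.*

*Proof.* By compactness, we may replace $\Delta$ by the hull of a finite subset of $E$ containing $0$. Order $K$ by the convex function
$$s(v)=\min\{s\ge0:v\in s\Delta+P\},$$
breaking ties lexicographically. All initial segments are convex, and $N$ is one of them.

Let $v\in K\setminus N$, and choose $p\in s(v)\Delta$ with $v\in p+P$. Each interior lattice point of $p+P$ lies in $(1-\varepsilon)p+P$ for small $\varepsilon>0$, so it precedes $v$. Since $P_R$ is a summand of $P$, the predecessors of $v$, translated by $-v$, form an $R$-flat corner. Apply Lemma 6 and $(*)$ at each such $v$ in turn. ∎

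**Lemma 8.** *Suppose a convex lattice polygon $Q$ meets a lattice triangle $\tau$ of area $1/2$, but contains none of its vertices. Then $Q$ meets exactly two sides of $\tau$.*

*Proof.* Some edge of $Q$ meets $\tau$. Its endpoints lie outside $\tau$, so it crosses two sides.

Suppose $Q$ meets all three sides. By convexity, it meets the line of each side only within the open side. Use barycentric coordinates for $\tau$, which are integers at lattice points.

No lattice point of $Q$ has a zero coordinate. No point of $Q$ has two negative coordinates, since joining it to a point of $Q$ on one of the two corresponding sides would cross the other line outside $\tau$. So each lattice point of $Q$ has exactly one negative coordinate, whose position we call its *type*. All three types occur, since each coordinate is nonpositive at some vertex of $Q$.

Choose lattice points of $Q$, one of each type, that span the least area. Write them as
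$$(1-a-a',\,a,\,a'),\qquad(b,\,1-b-b',\,b'),\qquad(c,\,c',\,1-c-c'),$$
with all six parameters at least $1$. Their determinant, which is twice that area, equals
$$(a+b+b'-1)(a'+c+c'-1)-(b'-a')(c'-a)\ \ge\ (a+a')(b'+c')\ \ge\ 4.$$
By Pick's formula, their triangle contains another lattice point. Substituting it for the vertex of the same type lowers the area, a contradiction. ∎

Call the points of $K\setminus(E+N)$ *holes*. Call two sites *adjacent* if their difference lies in $B_{2R}$.

**Lemma 9.** *Every connected set of holes is finite.*

*Proof.* Since $P=-P$, a site $v$ is a hole exactly when $v+P$ meets $\Delta$ and misses $E$. In that case $v+P$ meets a primitive lattice segment $[p,q]\subset\Delta$. We show that $Q=v'+P$ meets the same segment for every hole $v'$ adjacent to $v$. The component of $v$ then lies in the bounded set $[p,q]+P$.

Since $[0,v'-v]$ is a summand of $P$, the union $Q^+=Q\cup(v+P)$ is a convex lattice polygon. It misses $E$. Join a point of $Q\cap\Delta$ to a point of $(v+P)\cap[p,q]$ by a segment $\gamma$. Then $\gamma\subset Q^+\cap\Delta$, so $\gamma$ contains no lattice point. If $E$ is collinear, then $\gamma\subset[p,q]$ and we are done.

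Otherwise, take a convex lattice polygon in $\Delta$ containing $\gamma$, $p$ and $q$. Triangulate it into lattice triangles of area $1/2$, with $[p,q]$ as an edge. By Lemma 8, whenever $Q$ meets one of these triangles, $Q$ and $Q^+$ meet the same two sides of it. Following the triangles along $\gamma$, we find that $Q$ meets every edge that $\gamma$ meets, including $[p,q]$. ∎

To finish, let $U$ be the union of the components of $K\setminus(D+N)$ that meet $N$. The set $K\setminus(D+N)$ consists of holes and finitely many points of $N$, so $U$ is finite by Lemma 9. Choose a finite $C'\subset D$ with
$$C'+N\ \supset\ (D+N)\cap\big((U\cup N)+B_{2R}\big).$$

Suppose $x,z\in X$ agree on $C'+N$. Let $y\in A^K$ equal $z$ on $U$ and $x$ elsewhere. Then $y$ agrees with $z$ on $N$ and on every window that meets $U$. It agrees with $x$ on all other windows. By Lemma 7, $y$ is valid.

Since $y$ equals $x$ on $D+N$ and $z$ on $N$, the set $C'$ determines $D$ in $X^{[N]}$. ∎

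## References

[1] M. Boyle and D. Lind, *Expansive subdynamics*, Trans. Amer. Math. Soc. 349 (1997), 55–102.

[2] C. Haase, B. Nill, A. Paffenholz and F. Santos, *Lattice points in Minkowski sums*, Electron. J. Combin. 15 (2008), N11.

[3] B. Kitchens, *Expansive dynamics on zero-dimensional groups*, Ergodic Theory Dynam. Systems 7 (1987), 249–261.

[4] V. Salo, *Avoshifts*, Ergodic Theory Dynam. Systems (2026), doi:10.1017/etds.2025.10271; arXiv:2408.09711.

[5] V. Salo, *Avoshifts, Unishifts and Nondeterministic Cellular Automata*, arXiv:2504.11071 (April 2025).
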